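\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\sB{\mathcal B}\def\sC{\mathcal C}\def\bb{\mathbf b}\def\1{\mathbf 1}
\def\eps{\varepsilon}\def\lb{{\underline\beta}}\def\ub{{\overline\beta}}

\begin{document}

\title[Heat kernel estimates and the optimal number of jumps]{Heat kernel estimates for jump kernels decaying at the boundary: the optimal number of jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider symmetric jump processes in bounded Lipschitz sets whose jump kernel $\sB(x,y)|x-y|^{-d-\alpha}$ decays at the boundary. Cho, Kim, Song and Vondra\v{c}ek obtained sharp heat kernel estimates when the Matuszewska indices $\beta_1\le\beta_1^*$ of the decay satisfy $\beta_1^*<\alpha+\beta_1$. We obtain sharp estimates for all indices. The heat kernel is comparable to a convolution of $2\lfloor(\beta_1^*-\beta_1)/\alpha\rfloor+2$ regularized jump kernels, and to an explicit finite sum of iterated one-dimensional integrals. This number of jumps is optimal for every pair of indices. For killed processes we prove the approximate factorization, again for all indices, in Lipschitz sets and with measurable coefficients. It requires only a lower bound on the survival probability, which holds in the setting of the earlier work and for all kernels of power type.
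\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction and background}
Let $D\subset\R^d$, $d\ge2$, be a bounded Lipschitz open set, let $\delta(x)$ be the distance from $x$ to $\partial D$, and let $\alpha\in(0,2)$. This paper concerns the heat kernels of the operators
\[
Lf(x)=\mathrm{p.v.}\int_D(f(y)-f(x))J(x,y)\,dy-\kappa(x)f(x),\qquad J(x,y)=\frac{\sB(x,y)}{|x-y|^{d+\alpha}},
\]
where $\sB$ is a symmetric Borel function that may tend to zero at $\partial D$.

If $\sB\asymp1$, the off-diagonal heat kernel is governed by one large jump \cite{CK}. Cho, Kim, Song and Vondra\v{c}ek discovered in \cite{CKSV23} that, in the half-space and with decaying $\sB$, two jumps can be more likely than one. They developed the potential theory in general open sets in \cite{CKSV24}. In \cite{CKSV25} they proved a sharp two-jump estimate in bounded sets, assuming that the Matuszewska indices of the decay satisfy
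\begin{equation}\label{e:gap}
\beta_1^*<\alpha+\beta_1 .
\end{equation}
All main results of \cite{CKSV25} require \eqref{e:gap}, and its authors expected the condition to be essential for an estimate of that form.

For killed processes the goal is an approximate factorization in terms of survival probabilities. For $\sB\asymp1$ this is known in rough sets \cite{BGR,CKSV20,CS}. For decaying $\sB$ it was proved in \cite{CKSV25} under \eqref{e:gap}, in $C^{1,1}$ sets, and with regularity assumptions on $\sB$ and $\kappa$. Kernels that blow up at the boundary are treated in \cite{CKSV26}.

We determine the heat kernel without \eqref{e:gap}. It turns out that \eqref{e:gap} marks the first of infinitely many thresholds: each time $\beta_1^*-\beta_1$ reaches a multiple of $\alpha$, two more jumps may be needed.

\subsection{Conservative case}
We make the following assumption throughout.

\medskip\noindent{\bf (B)} There is a symmetric function $\bb:(0,\infty)^2\to(0,1]$, non-decreasing in each variable, with $\bb(1,1)=1$, $\bb(u,v)=\bb(u\wedge1,v\wedge1)$ and $\bb(2u,v)\le L_0\bb(u,v)$, such that
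\[
\sB(x,y)\asymp\bb\Big(\frac{\delta(x)}{|x-y|},\frac{\delta(y)}{|x-y|}\Big),\qquad x,y\in D.
\]

Put $\Phi_0(u):=\bb(u,1)$. Let $\beta_1$ be the supremum of the numbers $\lb\ge0$, and $\beta_1^*$ the infimum of the numbers $\ub\geq 0$, such that for some $C$
\begin{equation}\label{e:scale}
C^{-1}\Big(\frac{u'}{u}\Big)^{\lb}\le\frac{\bb(u',v)}{\bb(u,v)}\le C\Big(\frac{u'}{u}\Big)^{\ub},\qquad 0<u\le u'\le v\le1 .
\end{equation}
Condition (A1) of \cite{CKSV25} is the special case
\begin{equation}\label{e:A1}
\bb(u,v)\asymp\Phi_1(u\wedge v)\,\Phi_2(u\vee v)\,\ell\Big(\frac{u\wedge v}{(u\vee v)\wedge1}\Big).
\end{equation}
Indeed, the hypotheses on $\Phi_1,\Phi_2,\ell$ made there ensure that the right-hand side is doubling and almost increasing in each variable, so it is comparable to its monotone envelope. In this case $\Phi_0\asymp\Phi_1\ell$, and $\beta_1,\beta_1^*$ are the Matuszewska indices of $\Phi_1$.

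Let $\overline Y$ be the conservative Hunt process on $\overline D$ associated with the closure of the form $\frac12\iint(f(x)-f(y))^2J(x,y)\,dx\,dy$ on $\mathrm{Lip}(\overline D)$. Let $\overline p$ be its heat kernel. For $t>0$ and $x,y\in\overline D$ write
\[
\rho:=t^{1/\alpha},\quad h_t(x):=\delta(x)\vee\rho,\quad R=R_t(x,y):=|x-y|\vee\rho,\quad \bb_R(u,v):=\bb(u/R,v/R),
\]
and define the regularized jump kernel
\[
k_t(x,y):=\frac{t}{R^{d+\alpha}}\,\bb_R(h_t(x),h_t(y)).
\]
Let $k_t^{(1)}:=k_t$ and $k_t^{(n+1)}(x,y):=\int_Dk_t(x,z)k_t^{(n)}(z,y)\,dz$. Thus $k_t^{(n)}$ describes $n$ jumps. We also need the one-dimensional operator
\begin{equation}\label{e:V}
Vf(a):=\int_a^\infty\Phi_0\Big(\frac au\Big)f(u)\frac{du}{u^{1+\alpha}}
=a^{-\alpha}\int_1^\infty\Phi_0\Big(\frac1s\Big)f(as)\frac{ds}{s^{1+\alpha}} .
\end{equation}
Its actions on the first and second variable of a function are denoted by $V_1$ and $V_2$. Set
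\[
A_{m,n}(t,x,y):=t^{m+n}\,V_1^mV_2^n\bb_R\,(h_t(x),h_t(y)).
\]
In the corresponding trajectory, $m$ jumps lift $x$ away from the boundary, one jump crosses the distance $R$, and $n$ jumps descend to $y$. Finally, let
\[
\nu:=\Big\lfloor\frac{\beta_1^*-\beta_1}{\alpha}\Big\rfloor,\qquad
\Lambda:=\{0,\dots,\nu+1\}^2\setminus\{(\nu+1,\nu+1)\}.
\]

\begin{thm}\label{t:main}
Assume {\bf (B)} and let $T>0$. For $t\in(0,T]$ and $x,y\in\overline D$,
\begin{equation}\label{e:main}
\overline p(t,x,y)\asymp k_t^{(2\nu+2)}(x,y)\asymp\Big(t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\Big)\sum_{(m,n)\in\Lambda}A_{m,n}(t,x,y).
\end{equation}
For $t\ge T$ we have $\overline p(t,x,y)\asymp1$.
\end{thm}

\begin{remark}\label{r:old}
Condition \eqref{e:gap} says that $\nu=0$. The sum is then $A_{0,0}+A_{1,0}+A_{0,1}$, and we recover \cite[Theorem 1.2]{CKSV25} in the form given in \cite[Remark 1.3(ii)]{CKSV25}. The integrals there are those in $A_{1,0}$ and $A_{0,1}$, restricted to $h_t(x)\vee h_t(y)\le u\le R$. Smaller $u$ contribute $O(A_{0,0})$ by \eqref{e:key} below, and larger $u$ are absorbed by the doubling property. For any indices, the expression in \cite[Remark 1.3(ii)]{CKSV25} is at most $Ck_t^{(2)}$, by Proposition \ref{p:reduce}.
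\end{remark}

We will see that $k_t^{(n)}\le C k_t^{(n+1)}$. The next theorem therefore shows that no smaller number can replace $2\nu+2$.

\begin{thm}\label{t:opt}
Let $0\le\beta_1\le\beta_1^*<\infty$ and $\beta_2>\alpha+\beta_1^*$. There is a non-decreasing function $\Phi_1$ with Matuszewska indices $(\beta_1,\beta_1^*)$ that has the following property. If \eqref{e:A1} holds with $\Phi_2(u)=(u\wedge1)^{\beta_2}$ and $\ell=1$, then for all distinct $x,y\in\partial D$,
\[
\limsup_{t\to0}\frac{\overline p(t,x,y)}{k_t^{(2\nu+1)}(x,y)}=\infty .
\]
In particular, for every pair of indices violating \eqref{e:gap}, including $\beta_1^*=\alpha+\beta_1$, the two-jump estimate of \cite{CKSV25} fails for some kernel.
\end{thm}

\subsection{Killed case}
We call a Borel function $\kappa$ \emph{admissible} if $0\le\kappa\le C\delta^{-\alpha}$ and, when $\alpha\le1$, $\kappa$ is not a.e.\ zero. Let $Y^\kappa$ be $\overline Y$ killed at rate $\kappa$ and on reaching $\partial D$. Denote its heat kernel by $p^\kappa$, its lifetime by $\zeta$, and its survival probability by $S(x,t):=\P_x(\zeta>t)$. We use the following condition.

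\medskip\noindent{\bf (S)} There are $q\in[0,\alpha+\beta_1)$ and $c,t_0>0$ such that
\[
S(x,t)\ge c\Big(1\wedge\frac{\delta(x)}{t^{1/\alpha}}\Big)^q,\qquad x\in D,\ t\in(0,t_0].
\]

\begin{thm}\label{t:killed}
Assume {\bf (B)}, let $\kappa$ be admissible, and assume {\bf (S)}. Let $T>0$. For $t\in(0,T]$ and $x,y\in D$,
\begin{equation}\label{e:fact}
p^\kappa(t,x,y)\asymp S(x,t)\,S(y,t)\,\overline p(t,x,y).
\end{equation}
For $t\ge T$ we have $p^\kappa(t,x,y)\asymp e^{-\lambda_1t}S(x,T)S(y,T)$, where $-\lambda_1$ is the top eigenvalue of the generator of $Y^\kappa$.
\end{thm}

Suppose that $D$ is $C^{1,1}$ and that conditions (A1)--(A3) and (K) of \cite{CKSV25} hold. Then $\kappa$ is admissible, and \cite[Corollary 5.10]{CKSV25} states that $S(x,t)\asymp(1\wedge\delta(x)/t^{1/\alpha})^q$ for $t\le T$, with the exponent $q<\alpha+\beta_1$ determined there by $\kappa$. That corollary does not assume \eqref{e:gap}. Hence Theorem \ref{t:killed} removes \eqref{e:gap} from \cite[Theorem 1.7]{CKSV25}:

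\begin{corollary}
In the setting just described, for arbitrary indices,
\[
p^\kappa(t,x,y)\asymp
\begin{cases}
\big(1\wedge\frac{\delta(x)}{t^{1/\alpha}}\big)^q\big(1\wedge\frac{\delta(y)}{t^{1/\alpha}}\big)^q\,\overline p(t,x,y),&t\le T,\\[3pt]
e^{-\lambda_1t}\delta(x)^q\delta(y)^q,&t\ge T.
\end{cases}
\]
\end{corollary}

Our last theorem shows that {\bf (S)} is often automatic, and that it cannot be dropped in general.

\begin{thm}\label{t:S}
Assume {\bf (B)}.

\noindent(i) Condition {\bf (S)} holds for every admissible $\kappa$ if and only if
\begin{equation}\label{e:div}
\int_0^1\Phi_0(u)\,u^{-1-\beta_1}\,du=\infty .
\end{equation}
(ii) If $\beta_1=\beta_1^*$ and $\kappa$ is admissible, then \eqref{e:fact} is equivalent to {\bf (S)}.
\end{thm}

For example, if $\Phi_0(u)\ge cu^{\beta_1}$ on $(0,1]$, then \eqref{e:fact} holds in every bounded Lipschitz set, for all measurable $\sB$ satisfying {\bf (B)} and all admissible $\kappa$. The case $\bb\equiv1$ of this statement is contained in \cite{CS}. We do not estimate $p^\kappa$ when {\bf (S)} fails, and we do not decide whether {\bf (S)} is necessary when $\beta_1<\beta_1^*$.

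\subsection{Organization of the paper and roadmap of the proofs}
Section \ref{s:prelim} recalls two basic heat kernel bounds from \cite{CKSV24} and derives some standard consequences. Section \ref{s:k} contains the main observation: each application of $V$ lowers the upper scaling index by $\alpha$. As a result, the convolutions $k_t^{(n)}$ stop growing at $n=2\nu+2$.

In Section \ref{s:pue} we combine this with Meyer's decomposition \cite{Me}, a tool used for heat kernel bounds in \cite{BGK}, to bound $\overline p$ from above. We then control the killed process by a moment estimate over dyadic times. This takes the place of the barrier estimates on which \cite{CKSV25} relies. Sections \ref{s:lb} and \ref{s:ub} give the lower and upper bounds, and Section \ref{s:proofs} completes the proofs.

Constants may depend on $D,\alpha,\sB,\kappa$ and $T$, but not on $t$ or the space variables.

\section{Preliminary results}\label{s:prelim}

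Fix $T>0$ and put $R_0:=\operatorname{diam}(D)\vee T^{1/\alpha}$. The letter $Y$ stands for either $\overline Y$ or $Y^\kappa$. Its heat kernel, semigroup and exit times are $p$, $P_t$ and $\tau_B$, and a bar refers specifically to $\overline Y$. For $Y=\overline Y$ we have $\zeta=\infty$ and $S\equiv1$, so {\bf (S)} holds with $q=0$.

Since $D$ is bounded and Lipschitz, there is $\eta_0\in(0,1)$ such that for $x\in\overline D$ and $0<r\le R_0$,
\begin{equation}\label{e:cork}
D\cap B(x,r)\text{ contains a ball $B_{x,r}$ of radius $\eta_0r$ on which }\delta\ge\eta_0r .
\end{equation}
If $r\ge\delta(x)$, then $\delta\le2r$ on $B_{x,r}$. So for $a\ge\delta(x)$ the balls $B_{x,2^ja}$, $j\ge0$, have bounded overlap. We also have
\begin{equation}\label{e:layer}
|\{z\in D\cap B(x,r):\delta(z)<\eps r\}|\le C\eps r^d,\qquad r>0,\ \eps\in(0,1).
\end{equation}

The next result is \cite[Propositions 4.2, 4.15, 4.16 and Remarks 4.9, 4.19]{CKSV24}. Besides admissibility of $\kappa$, it requires only that $\sB$ be symmetric, bounded, and bounded below on each set $\{\delta(x)\wedge\delta(y)\ge a|x-y|\}$, $a>0$. These properties follow from {\bf (B)}.

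\begin{prop}\label{p:cite}
The process $Y$ can start from every point of its state space, and $p$ is symmetric and jointly continuous. Moreover:

\noindent(i) $p^\kappa(t,x,y)\le\overline p(t,x,y)\le C(t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha})$ for $t\le T$.

\noindent(ii) If $0<r<\delta(z)$ and $0<s\le(r/2)^\alpha$, then the heat kernel of $Y$ killed on leaving $B(z,r)$ is at least $cs^{-d/\alpha}$ at time $s$ on $B(z,s^{1/\alpha}/2)\times B(z,s^{1/\alpha}/2)$.
\end{prop}

We use freely the L\'evy system formula, according to which $Y$ jumps from $z$ into $dw$ at rate $J(z,w)\,dw$. We set $J=0$ when one of its arguments lies in $\partial D$.

By (i), there is $A_0\ge1$ such that $\P_z(|\overline Y_u-z|\ge r/2)\le1/2$ whenever $u\le s\le T$ and $r\ge A_0s^{1/\alpha}$. As in \cite[Lemma 6.1]{CKSV25}, the strong Markov property at the exit time gives
\begin{equation}\label{e:ott}
\P_z(\overline\tau_{B(z,r)}\le s)\le2\,\P_z(|\overline Y_s-z|\ge r/2),\qquad r\ge A_0s^{1/\alpha},\ s\le T.
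\end{equation}
In particular,
\begin{equation}\label{e:exit}
\P_z(\overline\tau_{B(z,r)}\le s)\le Csr^{-\alpha},\qquad r>0,\ s\le T.
\end{equation}

Let $\lambda=1+|x-x'|/\rho$. Then $h_t(x')\le\lambda h_t(x)$ and $R_t(x,y)\le\lambda R_t(x',y)$. So {\bf (B)} gives $M>0$ such that
\begin{equation}\label{e:tame}
k_t^{(n)}(x',y)\le C\Big(1+\frac{|x-x'|}{\rho}\Big)^Mk_t^{(n)}(x,y)
\end{equation}
for $n=1$, and hence for all $n$. We also record that $\int_Dk_t(x,z)\,dz\le C$, that $k_t(x,y)=\rho^{-d}$ for $|x-y|\le\rho$, and that $k_s\asymp k_t$ for $s\asymp t$. Furthermore,
\begin{equation}\label{e:Jk}
J(x,y)\le Ct^{-1}k_t(x,y)\qquad\text{if }|x-y|\ge\rho .
\end{equation}

\begin{lemma}\label{l:int}
Let $s\le T$ and $z,w\in D$.

\noindent(i) If $r<\delta(z)$, then $\P_z(\tau_{B(z,r)}>(r/2)^\alpha)\ge c$.

\noindent(ii) If $\delta(z)\ge\eps s^{1/\alpha}$, then $S(z,s)\ge c(\eps)>0$.

\noindent(iii) If $\delta(z)\wedge\delta(w)\ge4s^{1/\alpha}$, then $p(s,z,w)\ge ck_s(z,w)$.
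\end{lemma}
\begin{proof}
For (i), integrate the bound in Proposition \ref{p:cite}(ii). For (ii), apply that bound $n$ times with time step $s/n$, where $2n^{-1/\alpha}<\eps$. It also gives (iii) when $|z-w|<s^{1/\alpha}/2$.

In the remaining case let $l=2^{-3-1/\alpha}s^{1/\alpha}$, $s_0=(l/2)^\alpha\le s/2$ and $\tau=\tau_{B(z,l)}$. We have $p(s-u,w',w)\ge cs^{-d/\alpha}$ for $u\le s_0$ and $w'\in B(w,l)$. Also $J\ge cs^{-1}k_s(z,w)$ on $B(z,l)\times B(w,l)$. By the strong Markov property, the L\'evy system formula and (i),
\[
p(s,z,w)\ge cs^{-d/\alpha}\P_z(\tau\le s_0,\ Y_\tau\in B(w,l))\ge cs^{-1}k_s(z,w)\,\E_z[\tau\wedge s_0]\ge ck_s(z,w).\qedhere
\]
\end{proof}

\section{Results related to $k_t^{(n)}$}\label{s:k}

Fix $\lb,\ub$ as in \eqref{e:scale} with $\ub-\lb<(\nu+1)\alpha$. This is possible by the definition of $\nu$. Note that $tV1\le1/\alpha$ on $[\rho,\infty)$.

\begin{lemma}\label{l:key}
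(i) Suppose that $F\ge0$ is Borel and $F(\lambda a)\le C_0\lambda^{\ub}F(a)$ for all $a>0$ and $\lambda\ge1$. Then
\begin{equation}\label{e:key}
tV^{\nu+1}F\le CC_0\,V^\nu F\qquad\text{on }[\rho,\infty).
\end{equation}
(ii) For all $m,n\ge0$ we have $A_{m,n}\le C_{m,n}\sum_{(i,j)\in\Lambda}A_{i,j}$.
\end{lemma}
\begin{proof}
(i) The second formula in \eqref{e:V} and induction give
\[
V^jF(\lambda a)\le C_0\lambda^{\ub-j\alpha}V^jF(a),\qquad j\ge0,\ \lambda\ge1.
\]
Since $\Phi_0(1/s)\le Cs^{-\lb}$ for $s\ge1$, it follows that
\[
V^{\nu+1}F(a)\le CC_0\,a^{-\alpha}\,V^\nu F(a)\int_1^\infty s^{\ub-\lb-(\nu+1)\alpha-1}\,ds .
\]
The integral is finite, and $ta^{-\alpha}\le1$ for $a\ge\rho$.

(ii) Let $f\ge0$ be arbitrary. The first formula in \eqref{e:V} and the upper scaling of $\Phi_0$ show that $F=Vf$ satisfies the hypothesis of (i), with $C_0$ independent of $f$. Hence $A_{m,n}\le CA_{m-1,n}$ for $m\ge\nu+2$, and similarly in the second index.

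It remains to bound $A_{\nu+1,\nu+1}$. By \eqref{e:scale}, the function $F(u)=\bb_R(u,v)\1_{\{u\le v\}}$ satisfies the hypothesis of (i), uniformly in $v$ and $R$. Write $\bb_R\le\bb_R\1_{\{u\le v\}}+\bb_R\1_{\{v\le u\}}$. Apply \eqref{e:key} in the variable $u$ to the first term and in the variable $v$ to the second. Since $V_1$ and $V_2$ commute, we get $A_{\nu+1,\nu+1}\le C(A_{\nu,\nu+1}+A_{\nu+1,\nu})$.
\end{proof}

We next reduce integration against $k_t$ to one dimension. Fix $\rho\le R\le R_0$ and let $U:=I+tV$. Let $\sC(A)$ be the class of positive Borel functions $f$ on $[\rho,\infty)$ such that
\[
f(u)\le Af(u')\qquad\text{whenever }u\wedge R\le2u'.
\]
For every $v$, the function $\bb_R(\cdot,v)$ belongs to $\sC(L_0)$.

\begin{lemma}\label{l:step}
Let $f\in\sC(A)$. Then $Uf\in\sC(A')$ with $A'=A'(A)$. Moreover, for $x\in\overline D$, with constants depending on $A$,
\[
c\,Uf(h_t(x))\le\int_{D\cap B(x,R)}k_t(x,z)f(h_t(z))\,dz\le\int_Dk_t(x,z)f(h_t(z))\,dz\le C\,Uf(h_t(x)).
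\]
\end{lemma}
\begin{proof}
Let $u\wedge R\le2u'$. In $tVf(u)=t\int_u^\infty\Phi_0(u/w)f(w)w^{-1-\alpha}dw$, the points with $w\wedge R\le2u'$ contribute at most $Af(u')/\alpha$. If there are other points $w$, then $R>2u'$, so $u\le2u'<w$ and $\Phi_0(u/w)\le L_0\Phi_0(u'/w)$. These points contribute at most $L_0tVf(u')$. This proves the first claim.

Put $a=h_t(x)$. If $|x-z|\le a$, then $h_t(z)\le2a$ and $f(h_t(z))\le Af(a)$. If $|x-z|=u>a$, then $f(h_t(z))\le Af(u)$ and $k_t(x,z)\le tu^{-d-\alpha}\Phi_0(a/u)$. Polar coordinates give the upper bound.

On $B_{x,\rho}$ we have $k_t(x,\cdot)=\rho^{-d}$ and $h_t\ge a/2$, so this ball contributes at least $cf(a)$. This suffices if $a\ge R$, because then $tVf(a)\le Af(a)/\alpha$. Suppose $a<R$. Let $r_j=2^ja$, and let $j_1$ be the last index with $r_{j_1}\le R$. For $j\le j_1$ and $z\in B_{x,r_j}$,
\[
k_t(x,z)\ge t\,r_j^{-d-\alpha}\,\bb(a/r_j,\eta_0)\ge ct\,r_j^{-d-\alpha}\Phi_0(a/r_j),\qquad f(h_t(z))\ge cf(r_j).
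\]
By bounded overlap, the integral over $D\cap B(x,R)$ is at least
\[
c\sum_{j=0}^{j_1}t\,r_j^{-\alpha}\Phi_0(a/r_j)f(r_j)\ge c\,tVf(a).
\]
In the last step we used $\Phi_0(a/w)f(w)\le A\Phi_0(a/r_j)f(r_j)$. This holds for $w\in[r_j,2r_j]$, and for all $w\ge r_j$ when $j=j_1$.
\end{proof}

\begin{prop}\label{p:reduce}
For each $n\ge0$, and all $t\le T$ and $x,y\in\overline D$,
\[
k_t^{(n+1)}(x,y)\asymp\frac{t}{R^{d+\alpha}}\sum_{i+j\le n}A_{i,j}(t,x,y),
\]
with constants depending on $n$.
\end{prop}
\begin{proof}
The left-hand side is an integral over chains $x=z_0,z_1,\dots,z_{n+1}=y$. For $0\le i\le n$, let $I_i$ be the integral obtained by replacing the factor $k_t(z_i,z_{i+1})$ with $\bb_R(h_t(z_i),h_t(z_{i+1}))$, where $R=R_t(x,y)$. Let $I_i'$ be the same integral restricted to chains whose other steps are all shorter than $R$.

Apply Lemma \ref{l:step} successively to $z_i,\dots,z_1$ and then to $z_{i+1},\dots,z_n$. The classes $\sC(A)$ are preserved by positive operators acting on the other variable, so
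\[
I_i\asymp I_i'\asymp U_1^iU_2^{n-i}\bb_R(h_t(x),h_t(y)).
\]
The sum of the right-hand sides over $i$ is comparable to $\sum_{i+j\le n}A_{i,j}$.

Every chain has a step with $R_t(z_i,z_{i+1})\ge R/(n+1)$. By {\bf (B)}, this gives $k_t^{(n+1)}(x,y)\le CtR^{-d-\alpha}\sum_iI_i$. On the domain of $I_i'$ we have $R_t(z_i,z_{i+1})\le(n+1)R$. This gives $k_t^{(n+1)}(x,y)\ge ctR^{-d-\alpha}I_i'$ for each $i$.
\end{proof}

From now on let $N:=2\nu+2$ and $\Gamma_t:=k_t^{(N)}$. Every $(i,j)\in\Lambda$ satisfies $i+j\le N-1$. Proposition \ref{p:reduce} and Lemma \ref{l:key}(ii) therefore give the following.

\begin{corollary}\label{c:sat}
The second comparison in \eqref{e:main} holds. For every $n\ge1$ we have $k_t^{(n)}\le C_nk_t^{(n+1)}$ and $k_t^{(n)}\le C_n\Gamma_t$.
\end{corollary}

\section{Preliminary upper estimates}\label{s:pue}

\subsection{The conservative process}

\begin{prop}\label{p:up}
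Let $0<s\le t\le T$ and $x,y\in\overline D$. Then
\[
\overline P_s[\Gamma_t(\cdot,y)](x)\le C\Gamma_t(x,y)\qquad\text{and}\qquad\overline p(t,x,y)\le C\Gamma_t(x,y).
\]
\end{prop}
\begin{proof}
Let $\sigma$ be the time of the first jump of $\overline Y$ longer than $\rho$. Put
\[
Q_sf(x):=\E_x[f(\overline Y_s);s<\sigma],\qquad Hf(x):=\int_{D\cap\{|z-x|>\rho\}}J(x,z)f(z)\,dz .
\]
The family $(Q_s)$ is a semigroup dominated by $(\overline P_s)$. The operator $H$ is symmetric, and it is bounded on $L^2$ and on bounded functions. The strong Markov property at $\sigma$ and the L\'evy system formula give
\begin{equation}\label{e:duh}
\overline P_s=Q_s+\int_0^sQ_uH\overline P_{s-u}\,du .
\end{equation}
Iteration produces two norm-convergent series, with integrals over the simplices $\{s_0+\dots+s_n=s,\ s_i\ge0\}$:
\[
\overline P_s=\sum_{n\ge0}\int Q_{s_0}HQ_{s_1}\cdots HQ_{s_n},\qquad
Q_s=\sum_{n\ge0}(-1)^n\int\overline P_{s_0}H\overline P_{s_1}\cdots H\overline P_{s_n}.
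\]
The second series shows that $Q_s$ is symmetric.

By \eqref{e:exit}, choose $A_1$ with $\P_z(\overline\tau_{B(z,A_1\rho)}\le t)\le1/2$ for all $z$. Before time $\sigma$, each exit from a ball of radius $A_1\rho$ centered at the current position moves the process by at most $(A_1+1)\rho$. The strong Markov property gives
\begin{equation}\label{e:exp}
\P_x\big(|\overline Y_s-x|>n(A_1+1)\rho,\ s<\sigma\big)\le2^{-n},\qquad s\le t .
\end{equation}
Together with \eqref{e:tame}, this yields
\begin{equation}\label{e:Q}
Q_s[k_t^{(n)}(\cdot,y)]\le C_1k_t^{(n)}(\cdot,y),\qquad s\le t,\ n\ge1 .
\end{equation}
Let $f=\Gamma_t(\cdot,y)$. By \eqref{e:Jk} and Corollary \ref{c:sat},
\[
Hf\le Ct^{-1}k_t^{(N+1)}(\cdot,y)\le C_2t^{-1}f .
\]
The $n$-th simplex has volume $s^n/n!$, so the first series gives $\overline P_sf\le C_1e^{C_1C_2}f$. This is the first claim.

Taking adjoints in \eqref{e:duh}, we get $\overline P_t=Q_t+\int_0^t\overline P_{t-u}HQ_u\,du$. By the symmetry of $Q_u$, \eqref{e:Jk} and \eqref{e:Q}, the kernel of $HQ_u$ is at most $Ct^{-1}k_t\le Ct^{-1}\Gamma_t$. By the first claim, the kernel of the integral term is at most $C\Gamma_t$.

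Next write $Q_t=Q_{t/2}Q_{t/2}$. The kernel of $Q_{t/2}$ is at most $C\rho^{-d}$, and the intermediate point is at distance at least $|x-y|/2$ from $x$ or from $y$. By symmetry and \eqref{e:exp}, the kernel of $Q_t$ is at most $C\rho^{-d}e^{-c|x-y|/\rho}$. By \eqref{e:tame}, this is at most $Ck_t(x,y)$.

Thus $\overline p(t,\cdot,\cdot)\le C\Gamma_t$ almost everywhere. The bound holds everywhere by the continuity of $\overline p$ and \eqref{e:tame}.
\end{proof}

\subsection{Displacement and survival}
In this subsection we assume that the inequality in {\bf (S)} holds for all $t\le T$. Remark \ref{r:T} will show that this is no restriction. Increasing $\lb$ if necessary, we may assume that $q<\alpha+\lb$. Fix
\[
\gamma\in(q\vee\lb,\ \alpha+\lb),\qquad\text{and let}\qquad X_s:=\sup\{|Y_u-Y_0|:u\le s,\ u<\zeta\}.
\]

\begin{lemma}\label{l:one}
For every $\eps>0$ there is $C_\eps$ such that $\E_zX_s^\gamma\le\eps h_s(z)^\gamma+C_\eps s^{\gamma/\alpha}$ for all $z$ and all $s\le T$.
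\end{lemma}
\begin{proof}
It suffices to treat $\overline Y$. Put $l=s^{1/\alpha}$ and $h=h_s(z)$. We have $\bb_R(u,v)\le C(1\wedge u/R)^{\lb}$. On $[l,\infty)$, the operator $sV$ maps each of the functions $1$ and $u^{\lb}$ to at most a constant multiple of itself. Hence $A_{m,n}(s,z,w)\le C(1\wedge h/R)^{\lb}$. Proposition \ref{p:up} and \eqref{e:ott} give
\[
\P_z(X_s>r)\le C(l/r)^\alpha(1\wedge h/r)^{\lb},\qquad r>0;
\]
this bound is trivial for $r\le A_0l$.

Let $\theta=(\alpha\wedge\gamma)/2$. For $r\le h$ the probability is at most $C(l/r)^\theta$. Since $\gamma<\alpha+\lb$ and $l\le h$, integration against $\gamma r^{\gamma-1}dr$ gives
\[
\E_zX_s^\gamma\le Cl^\theta h^{\gamma-\theta}+Cl^\alpha h^{\gamma-\alpha}\le Cl^\theta h^{\gamma-\theta}.
\]
Young's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{l:mom}
Suppose that $x\in D$, $t\le T$ and $A\ge1$ satisfy
\begin{equation}\label{e:dbl}
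S(x,s)\le A(t/s)^{q/\alpha}S(x,t)\qquad\text{for all }0<s\le t .
\end{equation}
Then there are $C,\lambda\ge1$ and $\eta\in(0,1)$, depending on $A$ but not on $x$ or $t$, such that
\begin{gather}
\E_xX_t^\gamma\le Ch_t(x)^\gamma S(x,t),\label{e:mom}\\
\P_x\big(t<\zeta,\ |Y_t-x|<\lambda\rho,\ \delta(Y_t)\ge\eta\rho\big)\ge S(x,t)/2 .\label{e:good}
\end{gather}
\end{lemma}
\begin{proof}
If $\delta(x)\ge\rho$, then $S(x,t)\ge c$, and \eqref{e:mom} follows from Lemma \ref{l:one}. Let $\delta(x)<\rho$ and put $m(s)=\E_xX_s^\gamma$. Fix $\eps>0$ with $1+2\eps<2^{(\gamma-q)/\alpha}$. Writing $\vartheta_s$ for the time shift, we have
\[
X_{2s}\le X_s+\1_{\{s<\zeta\}}X_s\circ\vartheta_s,\qquad (a+b)^\gamma\le(1+\eps)a^\gamma+Cb^\gamma .
\]
Let $\delta(x)^\alpha\le s\le t/2$. Then $h_s(Y_s)\le X_s+2s^{1/\alpha}$ on $\{s<\zeta\}$. The Markov property and Lemma \ref{l:one}, applied with a sufficiently small parameter, give
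\[
m(2s)\le(1+2\eps)m(s)+Cs^{\gamma/\alpha}S(x,s).
\]
Let $t_j=2^{-j}t$, and let $j_1$ be the last index with $t_{j_1}\ge\delta(x)^\alpha$. Then $S(x,t_{j_1})\ge c$, so $m(t_{j_1})\le Ct_{j_1}^{\gamma/\alpha}S(x,t_{j_1})$ by Lemma \ref{l:one}. Iterating and using \eqref{e:dbl},
\[
m(t)\le C\sum_{j=0}^{j_1}(1+2\eps)^jt_j^{\gamma/\alpha}S(x,t_j)
\le CA\rho^\gamma S(x,t)\sum_{j\ge0}\big((1+2\eps)2^{(q-\gamma)/\alpha}\big)^j .
\]
This proves \eqref{e:mom}.

Choose $\lambda$ so that $\P_x(X_t\ge\lambda\rho)\le S(x,t)/4$. This is possible by \eqref{e:mom} if $\delta(x)<\rho$, and by \eqref{e:exit} and $S(x,t)\ge c$ otherwise. The semigroup property, Proposition \ref{p:cite}(i) and \eqref{e:dbl} give
\[
p(t,x,z)\le C\rho^{-d}S(x,t/2)\le CA\rho^{-d}S(x,t).
\]
By \eqref{e:layer}, for small $\eta$ the probability that $Y_t\in B(x,\lambda\rho)$ and $\delta(Y_t)<\eta\rho$ is at most $S(x,t)/4$. This proves \eqref{e:good}.
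\end{proof}

We now remove the hypothesis \eqref{e:dbl} by applying the lemma at a time where it holds automatically.

\begin{prop}\label{p:dbl}
There is a constant $A$ such that \eqref{e:dbl} holds for all $x\in D$ and $t\le T$. Consequently, so do \eqref{e:mom} and \eqref{e:good}, with uniform constants.
\end{prop}
\begin{proof}
Let $\varphi(s)=s^{q/\alpha}S(x,s)$, and choose $s_0\in(0,t]$ with $\varphi(s_0)\ge\frac12\sup_{(0,t]}\varphi$. Then \eqref{e:dbl} holds at time $s_0$ with $A=2$. By the Markov property, \eqref{e:good} at time $s_0$, and {\bf (S)},
\[
S(x,t)\ge\E_x[S(Y_{s_0},t);s_0<\zeta]\ge c\,(s_0/t)^{q/\alpha}S(x,s_0).
\]
Thus $\varphi(t)\ge c\sup_{(0,t]}\varphi$, which is the assertion.
\end{proof}

\begin{remark}\label{r:T}
Assume {\bf (S)} as originally stated, and let $T>t_0$. The results above apply with $t_0$ in place of $T$. By \eqref{e:good} at time $t_0$ and Lemma \ref{l:int}(ii), we get $S(x,T)\ge cS(x,t_0)$. Hence the inequality in {\bf (S)} holds on $(0,T]$.
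\end{remark}

\section{Lower bound}\label{s:lb}

\begin{prop}\label{p:low}
Under {\bf (S)}, we have $p(t,x,y)\ge cS(x,t)S(y,t)\Gamma_t(x,y)$ for $t\le T$ and $x,y\in D$.
\end{prop}
\begin{proof}
Let $\lambda,\eta$ be the uniform constants in \eqref{e:good}. Put $\eta'=4^{-1/\alpha}(\eta\wedge\eta_0)$ and $D'=\{z\in D:\delta(z)\ge\eta'\rho\}$.

Suppose that $f>0$ satisfies $f(z)\le Cf(z')$ whenever $|z-z'|\le\rho$. By \eqref{e:cork}, $f(z)\le C\rho^{-d}\int_{D'\cap B(z,\rho)}f$. Integrating in $z$ gives
\begin{equation}\label{e:restrict}
\int_Df\le C\int_{D'}f .
\end{equation}
Let $s=\eps t$, where $\eps$ is fixed so that $4\eps^{1/\alpha}\le\eta'$ and $N\eps\le1/2$. By Lemma \ref{l:int}(iii), $p(s,\cdot,\cdot)\ge ck_t$ on $D'\times D'$. By \eqref{e:tame}, we may use \eqref{e:restrict} in each of the $N-1$ intermediate variables of $\Gamma_t$. The semigroup property then gives
\[
p(Ns,z,w)\ge c\,\Gamma_t(z,w),\qquad z,w\in D'.
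\]
Let $t_1=(t-Ns)/2\in[t/4,t/2]$ and $G_x=D'\cap B(x,\lambda\rho)$. By \eqref{e:good}, $\P_x(Y_{t_1}\in G_x)\ge S(x,t)/2$. By \eqref{e:tame}, $\Gamma_t\ge c\Gamma_t(x,y)$ on $G_x\times G_y$. Therefore
\[
p(t,x,y)\ge\int_{G_x}\int_{G_y}p(t_1,x,z)\,p(Ns,z,w)\,p(t_1,w,y)\,dw\,dz\ge cS(x,t)S(y,t)\Gamma_t(x,y).\qedhere
\]
\end{proof}

\section{Upper bound}\label{s:ub}

\begin{prop}\label{p:upk}
Let $Y=Y^\kappa$ satisfy {\bf (S)}. Then $p(t,x,y)\le CS(x,t)S(y,t)\Gamma_t(x,y)$ for $t\le T$ and $x,y\in D$.
\end{prop}
\begin{proof}
Let $f=\Gamma_t(\cdot,y)$. We first show that
\begin{equation}\label{e:claim}
P_tf(x)\le CS(x,t)f(x).
\end{equation}
By Proposition \ref{p:up}, $P_sf\le Cf$ for all $s\le t$. Since $S(x,t)\ge c$ when $\delta(x)\ge\rho$, we may assume $\delta(x)<\rho$.

Let $\tau=\tau_{B(x,\rho)}$ and $E=\{\tau\le t,\ \tau<\zeta\}$. By the strong Markov property,
\[
P_tf(x)\le\E_x[f(Y_t);t<\tau]+C\,\E_x[f(Y_\tau);E].
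\]
By \eqref{e:tame}, $f\le Cf(x)$ on $B(x,2\rho)$. So the first term is at most $CS(x,t)f(x)$. The part of the second term on which $Y_\tau\in B(x,2\rho)$ has the same bound, because $\P_x(E)\le\P_x(X_t\ge\rho)\le CS(x,t)$ by \eqref{e:mom}.

Now let $z\in B(x,\rho)$ and $r=|w-x|\ge2\rho$. Then $|z-w|\asymp r$, $\delta(z)\le2\rho$ and $\rho\le h_t(w)\wedge r$. By {\bf (B)} and \eqref{e:scale},
\[
J(z,w)\le\frac{C}{r^{d+\alpha}}\,\bb_r(\delta(z),h_t(w))\le\frac Ct\Big(\frac{\delta(z)}{\rho}\Big)^{\lb}k_t(x,w).
\]
By the L\'evy system formula and the bound $k_t^{(N+1)}\le C\Gamma_t$, the remaining part is at most
\begin{equation}\label{e:rest}
\frac{Cf(x)}{t}\int_0^t\E_x\Big[\Big(\frac{\delta(Y_u)}{\rho}\Big)^{\lb};u<\zeta\Big]du .
\end{equation}
Since $\delta(Y_u)\le h_u(x)+X_u$ and $\lb<\gamma$, estimate \eqref{e:mom} gives
\[
\E_x[\delta(Y_u)^{\lb};u<\zeta]\le Ch_u(x)^{\lb}S(x,u).
\]
Moreover, $S(x,u)\le C(\rho/h_u(x))^qS(x,t)$. This follows from \eqref{e:dbl} if $u\ge\delta(x)^\alpha$, and from {\bf (S)} and $S\le1$ otherwise. As $u^{1/\alpha}\le h_u(x)\le\rho$ and $q-\lb<\alpha$, the quantity \eqref{e:rest} is at most
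\[
CS(x,t)f(x)\,\frac1t\int_0^t(t/u)^{(q-\lb)_+/\alpha}\,du\le CS(x,t)f(x).
\]
This proves \eqref{e:claim}.

Since $p(t,\cdot,y)\le Cf$, we obtain $p(2t,x,y)\le CS(x,t)\Gamma_t(x,y)$. Symmetry, the semigroup property and Corollary \ref{c:sat} now give
\[
p(4t,x,y)\le CS(x,t)S(y,t)\,k_t^{(2N)}(x,y)\le CS(x,t)S(y,t)\,\Gamma_t(x,y).
\]
Replace $t$ by $t/4$, and use \eqref{e:dbl} and $\Gamma_{t/4}\asymp\Gamma_t$.
\end{proof}

\section{Proofs of Theorems \ref{t:main}, \ref{t:opt}, \ref{t:killed} and \ref{t:S}}\label{s:proofs}

\begin{proof}[Proofs of Theorems \ref{t:main} and \ref{t:killed}]
Propositions \ref{p:up} and \ref{p:low}, with $S\equiv1$, give $\overline p\asymp\Gamma_t$ on $D\times D$. This extends to $\overline D\times\overline D$ by continuity and \eqref{e:tame}. Together with Corollary \ref{c:sat}, it proves \eqref{e:main}. Propositions \ref{p:low} and \ref{p:upk} then prove \eqref{e:fact}.

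For large times, note that $\Gamma_T\asymp1$, so $p(T,x,y)\asymp S(x,T)S(y,T)$ for both processes. Thus $P_T$ is compact and has a strictly positive kernel. There is therefore a positive eigenfunction $\phi$, with $P_s\phi=e^{-\lambda_1s}\phi$. For $\overline Y$ we have $\phi=1$ and $\lambda_1=0$. The identity $\phi=e^{\lambda_1T}P_T\phi$ gives $\phi\asymp S(\cdot,T)$. Hence, for $t\ge T$,
\[
p(t,x,y)=P_{t-T}[p(T,\cdot,y)](x)\asymp e^{-\lambda_1t}\phi(x)\phi(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}]
\textbf{Step 1: the function $\Phi_1$.} Let $\gamma_k=\beta_1^*-\beta_1+1/k$, so that $\gamma_k\ge\nu\alpha+1/k$. Let $\psi$ be the continuous function that vanishes on $(-\infty,0]$, has slope $\gamma_k$ on $[l_k,(\nu+2)l_k]$ for each $k\ge1$, and has slope zero elsewhere. We choose $l_k\ge1$ inductively so that
\begin{equation}\label{e:lk}
l_{k+1}\ge(\nu+2)l_k+k,\qquad l_k^{\,\nu}\exp\big((\nu+1)\psi(l_k)-l_k/k\big)\le1/k .
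\end{equation}
This is possible because $\psi(l_k)$ depends only on $l_1,\dots,l_{k-1}$. Define
\[
\Phi_1(e^{-s}):=\exp(-\beta_1s_+-\psi(s)),\qquad s\in\R .
\]
The intervals of slope $0$ and of slope $\gamma_k$ become arbitrarily long, and $\gamma_k\to\beta_1^*-\beta_1$. So $\Phi_1$ has indices $(\beta_1,\beta_1^*)$. We may take $\bb(u,v)=\Phi_1(u\wedge v)\Phi_2(u\vee v)$, so that $\Phi_0=\Phi_1$.

\textbf{Step 2: one-dimensional chains.} Write $l=l_k$ and $\Sigma=(\nu+1)l$, and take $\rho=e^{-\Sigma}$, $t=\rho^\alpha$. Let $w_j:=t^jV^j\Phi_1(\rho)$. We claim that
\begin{equation}\label{e:w}
w_j=o(w_\nu)\quad\text{as }k\to\infty,\qquad0\le j<\nu .
\end{equation}
There is nothing to prove if $\nu=0$, so let $\nu\ge1$. Use as variables the logarithmic increments $s_j,\dots,s_1$ of the $j$ successive heights, in this order. With $s_0:=\Sigma-s_1-\dots-s_j$,
\[
e^{\beta_1\Sigma}w_j=\int_{[0,\infty)^j}e^{-\beta_1(s_0)_--\Xi_j}\,ds_1\cdots ds_j,\qquad
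\Xi_j:=\sum_{i=0}^j\big(\psi(s_i)+i\alpha s_i\big).
\]
Put $\Theta=\alpha l\nu(\nu+1)/2$. For $j=\nu$, restrict the integral to $s_1,\dots,s_\nu\in[l-1,l]$. Then $s_0\in[l,l+\nu]$, and we get
\[
e^{\beta_1\Sigma}w_\nu\ge c\exp(-\Theta-(\nu+1)\psi(l)).
\]
Now let $j<\nu$. For $s\le\Sigma$ and $0\le i\le\nu$ we have $\psi(s)\ge\gamma_k(s-l)_+$ and $i\alpha\le\gamma_k$. Hence $\psi(s)+i\alpha s\ge i\alpha l+\gamma_k(s-l)$. So on $[0,\Sigma]^j$,
\[
\Xi_j\ge\alpha l\,\frac{j(j+1)}2+\gamma_k(\nu-j)l=\Theta+\sum_{i=j+1}^\nu(\gamma_k-i\alpha)l\ge\Theta+\frac lk .
\]
Outside $[0,\Sigma]^j$ some $s_i$ exceeds $\Sigma$, and then
\[
\Xi_j\ge\gamma_k\nu l+\alpha(s_1+\dots+s_j)\ge\Theta+l/k+\alpha(s_1+\dots+s_j).
\]
Therefore $e^{\beta_1\Sigma}w_j\le Cl^\nu e^{-\Theta-l/k}$, and \eqref{e:w} follows from \eqref{e:lk}.

Applying \eqref{e:key} with $F=\Phi_1$ gives $w_{j+1}\le Cw_j$ for $j\ge\nu$. Together with \eqref{e:w}, this shows that $w_j\le C_jw_\nu$ for every $j$ and all large $k$.

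\textbf{Step 3: conclusion.} Constants may now depend on $x$ and $y$. Fix a ball $B$ with $\overline B\subset D$. For $z\in B$, the term $A_{\nu,0}$ gives $\Gamma_t(x,z)\ge ctw_\nu$, and likewise $\Gamma_t(y,z)\ge ctw_\nu$. By Theorem \ref{t:main} and Corollary \ref{c:sat},
\[
\overline p(t,x,y)\ge c\,k_t^{(2N)}(x,y)\ge c\,t^2w_\nu^2 .
\]
On the other hand, $\bb(u,v)\le\Phi_1(u)\Phi_2(v)+\Phi_2(u)\Phi_1(v)$. Take $\ub\in(\beta_1^*,\beta_2-\alpha)$. Then $\Phi_1(a/u)\le Cu^{-\ub}\Phi_1(a)$ for $a\le u\le1$, which gives $V\Phi_2\le C\Phi_1$. By Proposition \ref{p:reduce},
\[
k_t^{(2\nu+1)}(x,y)\le Ct\rho^{\beta_2}\sum_{m\le2\nu}w_m+Ct^2\sum_{m+n\le2\nu-1}w_mw_n .
\]
In the last sum $m\wedge n<\nu$, so that term is $o(t^2w_\nu^2)$ by \eqref{e:w}. The first term is also $o(t^2w_\nu^2)$, because $tw_\nu\ge ctw_0\ge c\rho^{\alpha+\ub}$ and $\beta_2>\alpha+\ub$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:S}(i)]
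Assume \eqref{e:div}, which is equivalent to $\sum_j2^{j\beta_1}\Phi_0(2^{-j})=\infty$. Let $\kappa$ be admissible and $t\le T$. Fix $j_0$ with $\eta_02^{j_0}\ge2$, and let $j_1>j_0$.

Take $z\in D$ with $u:=\delta(z)\le2^{-j_1}\rho$, and let $\tau=\tau_{B(z,u/2)}$. For $j_0\le j\le j_1$ and $w\in B_{z,2^ju}$ we have $2u\le\eta_02^ju\le\delta(w)\le2\rho$. For such $w$ and for $z'\in B(z,u/2)$,
\[
J(z',w)\ge c(2^ju)^{-d-\alpha}\Phi_0(2^{-j}).
\]
By Lemma \ref{l:int}(i), $\E_z\tau\ge cu^\alpha$. The L\'evy system formula and bounded overlap give
\begin{equation}\label{e:ren}
S(z,t)\ge\E_z[S(Y_\tau,t);\tau<\zeta]\ge c_1\sum_{j=j_0}^{j_1}2^{-j\alpha}\Phi_0(2^{-j})\inf_{B_{z,2^ju}}S(\cdot,t),
\end{equation}
with $c_1$ independent of $j_1$. By \eqref{e:div}, we can choose first $j_1$ and then $q\in(0,\alpha+\beta_1)$ so that
\[
c_1\eta_0^q\sum_{j=j_0}^{j_1}2^{j(q-\alpha)}\Phi_0(2^{-j})\ge1 .
\]
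By Lemma \ref{l:int}(ii), there is $c_2>0$ such that $S(z,t)\ge c_2(\delta(z)/\rho)^q$ whenever $2^{-j_1}\rho\le\delta(z)\le2\rho$. By \eqref{e:ren} and induction over the dyadic layers of $\delta$, the same inequality holds, with the same $c_2$, whenever $\delta(z)\le2\rho$. For $\delta(z)\ge\rho$ we have $S(z,t)\ge c$. This proves {\bf (S)}.

Conversely, suppose that the integral in \eqref{e:div} is finite. Let $\theta=\alpha+\beta_1$ and $\kappa=\kappa_0\delta^{-\alpha}$ with $\kappa_0\ge1$. The constants below do not depend on $\kappa_0$.

For $z\in D$ let $u=\delta(z)$ and $\tau=\tau_{B(z,u/2)}$. On this ball $\kappa\ge\mu:=\kappa_0(2u)^{-\alpha}$, so $\P_z(\tau>s)\le e^{-\mu s}$. Since $u\le\operatorname{diam}(D)$, the bound \eqref{e:exit} with $r=u/2$ holds for all $s>0$. Therefore
\[
\P_z(\tau<\zeta)\le\E_z\exp(-\mu\overline\tau_{B(z,u/2)})\le C/\kappa_0 .
\]
Split according to whether $|Y_\tau-z|<u$, and use the L\'evy system formula in the other case. This gives
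\[
\E_z[\delta(Y_\tau)^\theta;\tau<\zeta]\le\frac{Cu^\theta}{\kappa_0}+\frac C\mu\int_u^\infty\Phi_0(u/r)\,r^{\beta_1-1}\,dr\le\frac{Cu^\theta}{\kappa_0}.
\]
Choose $\kappa_0$ so that $C/\kappa_0\le1/2$ in the last two displays.

Let $\tau_0=0$. While $\tau_n<\zeta$, let $\tau_{n+1}$ be the first exit time after $\tau_n$ from the ball $B(Y_{\tau_n},\delta(Y_{\tau_n})/2)$. Once $\tau_n=\zeta$, put $\tau_{n+1}=\zeta$. Then $\P_x(\tau_n<\zeta)\le2^{-n}$, so $\zeta=\sum_n(\tau_{n+1}-\tau_n)$ almost surely. Since $\E_z\tau^{\theta/\alpha}\le Cu^\theta$, the strong Markov property gives
\[
\E_x(\tau_{n+1}-\tau_n)^{\theta/\alpha}\le C2^{-n}\delta(x)^\theta .
\]
As $\theta/\alpha\ge1$, Minkowski's inequality yields $\E_x\zeta^{\theta/\alpha}\le C\delta(x)^\theta$. Hence $S(x,t)\le C(\delta(x)/t^{1/\alpha})^{\alpha+\beta_1}$, and {\bf (S)} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:S}(ii)]
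By Theorem \ref{t:killed}, it remains to derive {\bf (S)} from \eqref{e:fact}. Fix $y\in D$, and put $r=\delta(y)/3$ and $t_0=T\wedge1\wedge(r/2)^\alpha$. For $x\in D$ and $\delta(x)^\alpha\le t\le t_0$, define
\[
G(t):=\int_{\delta(x)^\alpha}^tS(x,s)\,\Phi_0(s^{1/\alpha})\,ds .
\]
Start the process at $y$ and stop it when it leaves $B(y,r)$. Lemma \ref{l:int}(i) and the L\'evy system formula give
\[
p^\kappa(t,y,x)\ge c\int_0^t\int_{\{\delta(z)\le r\}}\Phi_0(\delta(z))\,p^\kappa(s,z,x)\,dz\,ds\ge c\,G(t).
\]
In the last step we restricted the integral to $s\ge\delta(x)^\alpha$ and $z\in B_{x,s^{1/\alpha}}$. There $p^\kappa(s,z,x)\ge cS(x,s)s^{-d/\alpha}$, by \eqref{e:fact}, \eqref{e:main} and Lemma \ref{l:int}(ii).

Since $\nu=0$, inequality \eqref{e:key} gives $tV\Phi_0\le C\Phi_0$ on $[\rho,\infty)$. Also $|x-y|\asymp1$, so $\bb_R(u,v)\le C\Phi_0(u)$. Hence $\overline p(t,x,y)\le Ct\Phi_0(\rho)$ by Theorem \ref{t:main}. The upper bound in \eqref{e:fact} now yields, with some $\eps\in(0,1)$ independent of $x$ and $t$,
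\[
\eps\,G(t)\le t\,S(x,t)\,\Phi_0(\rho).
\]
The right-hand side equals $tG'(t)$ for almost every $t$, so $t^{-\eps}G(t)$ is non-decreasing.

Let $2\delta(x)^\alpha\le t\le t_0$. By Lemma \ref{l:int}(ii), $G(2\delta(x)^\alpha)\ge c\,\delta(x)^\alpha\Phi_0(\delta(x))$. Consequently,
\[
S(x,t)\ge c\Big(\frac{\delta(x)}{\rho}\Big)^{\alpha(1-\eps)}\frac{\Phi_0(\delta(x))}{\Phi_0(\rho)}\ge c\Big(\frac{\delta(x)}{\rho}\Big)^{\alpha+\beta_1-\alpha\eps/2},
\]
where we used \eqref{e:scale} with $\ub=\beta_1+\alpha\eps/2$. For $t<2\delta(x)^\alpha$, Lemma \ref{l:int}(ii) gives $S(x,t)\ge c$. This proves {\bf (S)}.
\end{proof}

\end{document}
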